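# Global regularity for radial waves with monotone damping, by one fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wakasa and Yordanov proved that $u_{tt}-\Delta u+|u_t|^{p-1}u_t=0$ has a unique global solution for radial data in $H^3(\mathbb R^3)\times H^2(\mathbb R^3)$, for every $p\ge3$. We give a short, self-contained proof. The problem reduces to a scalar transport equation in $H^1(\mathbb R)$ whose Duhamel map can be written as an average. A single contraction then produces the solution on all of $[0,\infty)$, with no growth condition on the damping. We also recover their higher regularity and uniform bounds, with constants depending only on the norms of the data.

## 1. Introduction

We consider real solutions of
$$
u_{tt}-\Delta u+f(u_t)=0\quad\text{on }[0,\infty)\times\mathbb R^3,\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}
$$
Write $D=(\partial_t,\nabla)$, $C^jH^m=C^j([0,\infty);H^m)$ and $X^k=\bigcap_{j=0}^kC^jH^{k-j}$. Thus $u\in X^k$ means that $D^\alpha u\in CH^{k-|\alpha|}$ for all $|\alpha|\le k$.

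### Known results

Let $f(s)=|s|^{p-1}s$. The monotonicity method of Lions and Strauss [5] gives global well-posedness in $H^k\times H^{k-1}$ for $1\le k\le2$. Relative to the $H^2$ bound, $p=3$ is critical and $p>3$ is supercritical. Todorova, Uğurlu and Yordanov [7] proved global regularity for $p=3$ and radial data.

The best result I know, with the only proof I know for $p>3$, is due to Wakasa and Yordanov [8]. Their main theorem, Theorem 1.1, gives a unique solution in $X^3$ for every $p\ge3$ and all radial data in $H^3\times H^2$. Their Corollary 1.2 adds uniform bounds. Their Theorem 1.3 treats $k\ge4$ and smooth data when $p$ is an odd integer.

### Results

**Theorem 1.** *Let $f\in C^1(\mathbb R)$ with $f(0)=0$, and let $f'$ be nonnegative and locally Lipschitz. For all radial $(u_0,u_1)\in H^3\times H^2$, problem (1) has a unique solution $u\in X^3$. This solution is radial.*

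The theorem applies to $f(s)=|s|^{p-1}s$ for every $p\ge2$, so it contains [8, Theorem 1.1]. The next theorem contains the other two results of [8].

**Theorem 2.** *Let $f(s)=|s|^{p-1}s$ with $p\ge3$, and let $k\ge3$ be an integer. Assume that $p$ is an odd integer or that $p>k-1$; the latter is automatic for $k=3$. If the data are radial and $\|u_0\|_{H^k}+\|u_1\|_{H^{k-1}}\le R$, then $u\in X^k$ and*
$$
\sum_{1\le|\alpha|\le k}\sup_{t\ge0}\|D^\alpha u(t)\|_2+\sum_{1\le|\alpha|\le k-1}\int_0^\infty\|D^\alpha u(t)\|_\infty^2\,dt\le C(p,k,R). \tag{2}
$$
*If $p$ is an odd integer and the data are radial and in $C_c^\infty$, then $u$ is smooth and each $u(t)$ has compact support.*

### What is new

The proof of Theorem 1.1 in [8] has four parts:

1. Local existence and a continuation principle, quoted from the literature.
2. Two energy identities.
3. Pointwise bounds on the Riemann invariants of $ru_t$. These come from $L^{2n}$ estimates on $[0,R]$, the Strauss inequality, and the limits $R\to\infty$ and $n\to\infty$.
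4. An energy estimate for the twice differentiated equation, closed by the three-dimensional Hardy inequality and Gronwall's lemma.

Here one contraction replaces all four parts. This rests on two observations.

- On the whole line, one Riemann invariant $Z$ satisfies a closed scalar equation, and $H^3\times H^2$ corresponds to $Z\in H^1(\mathbb R)$. The only nonlinear estimates needed are therefore those for composition with a Lipschitz function.
- After $\lambda Z$ is added to both sides, the Duhamel map only takes convex combinations of values. Every iterate obeys the same $L^\infty$ bound for all time, so the growth of $f$ never enters.

The bound on the Riemann invariants is due to Haraux [1] in one dimension, and its use for $ru_t$ is due to [8]. Here it is a by-product of the construction, and no result of either paper is used. Adding $\lambda Z$ is a familiar device from kinetic equations and Markov jump processes. Contracting in a weak norm on a ball of a strong norm is also standard; see Kato [3].

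For Theorem 2 we use the maximal function argument of Klainerman and Machedon [4]. One quadratic inequality and one use of Gronwall's lemma replace the three large-time absorption arguments of [8]. Those arguments start from a time that depends on the solution, whereas (2) depends only on $p,k,R$.

## 2. Proof of Theorem 1

### Notation

Identify a radial function $g$ on $\mathbb R^3$ with an even function of $r\in\mathbb R$. For integers $m\ge0$, the map $g\mapsto rg$ takes $H^m_{\rm rad}(\mathbb R^3)$ onto the odd functions in $H^m(\mathbb R)$, and
$$
\|g\|_{H^m(\mathbb R^3)}^2=2\pi\|rg\|_{H^m(\mathbb R)}^2,\qquad r\Delta g=(rg)''. \tag{3}
$$
This follows from Plancherel's theorem, since the three- and one-dimensional Fourier transforms are related by $\rho\,\widehat g(\rho)=2\pi i\,\widehat{rg}(\rho)$.

For a function $Z$ on $\mathbb R$, let $Z_e$ and $Z_o$ be its even and odd parts. Put
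$$
\check Z(r)=Z(-r),\qquad S_tZ(r)=Z(r+t),\qquad AZ(r)=\frac1{2r}\int_{-r}^rZ=\frac12\int_{-1}^1Z(\tau r)\,d\tau .
$$
The function $AZ$ is even. Since $\|Z(\tau\,\cdot)\|_{H^m}\le|\tau|^{-1/2}\|Z\|_{H^m}$ for $0<|\tau|\le1$, we have
$$
\|AZ\|_\infty\le\|Z\|_\infty,\qquad \|AZ\|_{H^m}\le2\|Z\|_{H^m}. \tag{4}
$$

We will solve
$$
Z_t-Z_r=-f'(AZ)\,Z_o,\qquad Z(0)=z:=(ru_1)'+r\big(\Delta u_0-f(u_1)\big), \tag{5}
$$
which is the equation for $Z=(\partial_t+\partial_r)(ru_t)$, and then recover $u$.

Since $u_1\in H^2\subset L^\infty$, we have $f(u_1)\in H^1$. Hence $z\in H^1(\mathbb R)$ by (3), and $M:=\|z\|_\infty$ is finite.

### Step 1. The nonlinearity is an average

Choose $\lambda>0$ with $f'\le2\lambda$ on $[-M,M]$. Define
$$
\phi(a,b,c)=\Big(1-\frac{f'(c)}{2\lambda}\Big)a+\frac{f'(c)}{2\lambda}\,b,\qquad \Phi(Z)=\phi(Z,\check Z,AZ).
$$
Then the equation in (5) reads
$$
Z_t-Z_r+\lambda Z=\lambda\Phi(Z).
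$$
On the cube $[-M,M]^3$, the function $\phi$ is a convex combination of $a$ and $b$. It is also Lipschitz there, and $\phi(0)=0$. By (4) and the chain rule, there is $L>0$ such that
$$
|\Phi(Z)|\le M,\qquad \|\Phi(Z)\|_{H^1}\le L\|Z\|_{H^1},\qquad \|\Phi(Z)-\Phi(W)\|_2\le L\|Z-W\|_2 \tag{6}
$$
for all $Z,W\in H^1(\mathbb R)$ with $|Z|,|W|\le M$.

### Step 2. The fixed point

Put $\mu=\lambda L$. Let $\mathcal K$ be the set of $Z\in C([0,\infty);L^2(\mathbb R))$ such that
$$
|Z(t)|\le M,\qquad \|Z(t)\|_{H^1}\le e^{\mu t}\|z\|_{H^1}\qquad\text{for all }t\ge0 .
$$
It contains $0$. Both conditions survive $L^2$ limits, so $\mathcal K$ is complete for the metric
$$
d(Z,W)=\sup_{t\ge0}e^{-2\mu t}\|Z(t)-W(t)\|_2 .
$$
For $Z\in\mathcal K$ set
$$
\Gamma Z(t)=e^{-\lambda t}S_tz+\int_0^t\lambda e^{-\lambda(t-s)}S_{t-s}\Phi(Z(s))\,ds .
$$
By (6), $\Phi(Z(\cdot))$ is continuous in $L^2$ and locally bounded in $H^1$. It is therefore weakly continuous and locally integrable in $H^1$, and so $\Gamma Z\in CH^1\cap C^1L^2$. The three bounds in (6) give, in turn,
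$$
\begin{aligned}
|\Gamma Z(t)|&\le e^{-\lambda t}M+(1-e^{-\lambda t})M=M,\\
\|\Gamma Z(t)\|_{H^1}&\le\Big(1+\int_0^t\mu e^{\mu s}\,ds\Big)\|z\|_{H^1}=e^{\mu t}\|z\|_{H^1},\\
\|\Gamma Z(t)-\Gamma W(t)\|_2&\le d(Z,W)\int_0^t\mu e^{2\mu s}\,ds\le\tfrac12e^{2\mu t}\,d(Z,W).
\end{aligned}
$$
Thus $\Gamma$ is a contraction of $\mathcal K$. Its fixed point $Z\in CH^1\cap C^1L^2$ solves (5) for all $t\ge0$.

### Step 3. Recovering $u$

The even and odd parts of (5) are
$$
\partial_tZ_e=\partial_rZ_o,\qquad \partial_tZ_o-\partial_rZ_e=-f'(AZ)Z_o .
$$
Let $w=ru_1+\int_0^tZ_o\,ds$. Then $w$ is odd and $w_t=Z_o$. The first equation and $z_e=(ru_1)'$ give $w_r=Z_e$. Hence $w\in X^2$ on the line, and $w=rv$ with $v=AZ$.

By (3) and the second equation, the radial function $v$ belongs to $X^2$ on $\mathbb R^3$ and satisfies
$$
v_{tt}-\Delta v+f'(v)v_t=0,\qquad v(0)=u_1,\qquad v_t(0)=\Delta u_0-f(u_1).
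$$
Put $u=u_0+\int_0^tv\,ds$. Then $u_{tt}-\Delta u+f(u_t)$ vanishes at $t=0$ and has zero time derivative in $L^2$. So $u$ is a radial solution of (1).

Since $v\in CH^2\subset CL^\infty$, we have $\Delta u=v_t+f(v)\in CH^1$. Together with $u\in CH^2$, this gives $u\in CH^3$. As $u_t=v\in X^2$, we conclude that $u\in X^3$.

### Step 4. Uniqueness

If $u,\tilde u\in X^3$ both solve (1), then
$$
\frac12\frac d{dt}\|D(u-\tilde u)\|_2^2=-\int\big(f(u_t)-f(\tilde u_t)\big)(u_t-\tilde u_t)\,dx\le0 .
$$
The data agree, so $u=\tilde u$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We keep the notation of Section 2. In particular, $v=u_t=AZ$ and $|v|\le M$. The hypotheses give $f\in C^{k-1}$. Constants $C$ depend only on $p,k,R$.

We use two classical inequalities.

**Moser's inequality** [2, §6.4]. If $F\in C^m(\mathbb R^N)$ with $F(0)=0$, and $g\in H^m(\mathbb R^n;\mathbb R^N)$ with $\|g\|_\infty\le B$, then
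$$
\|F(g)\|_{H^m}\le C(F,m,n,B)\|g\|_{H^m}.
$$
Applying this to $g/\|g\|_\infty$ and using the homogeneity of $f$, we get
$$
\|f(g)\|_{H^{k-1}}\le C\|g\|_\infty^{p-1}\|g\|_{H^{k-1}}. \tag{7}
$$

**The Hardy–Littlewood maximal inequality** [6, Ch. I]. The operator $\mathcal MG(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}|G|$ is bounded on $L^2(\mathbb R)$.

If $|W(t,r)|\le G(t+r)$ for $0\le t<T$, then $A|W(t)|\le\mathcal MG(t)$. Consequently
$$
\int_0^T\big\|A|W(t)|\big\|_\infty^2\,dt\le C\|G\|_2^2. \tag{8}
$$

### Step 1. Spatial regularity and support

By (3) and (7), $\|z\|_{H^{k-2}}\le C$, and so $M\le C$. Since $\phi\in C^{k-2}$, Moser's inequality and (4) show that (6) holds with $H^{k-2}$ in place of $H^1$, for a larger $L$. The same contraction therefore gives $Z\in CH^{k-2}$.

From $w_t=Z_o$ and $w_r=Z_e$ we get $v\in CH^{k-1}\cap C^1H^{k-2}$. The function $f(v)$ is continuous in $L^2$ and, by (7), locally bounded in $H^{k-1}$. Hence it is continuous in $H^{k-2}$. So $\Delta u=v_t+f(v)\in CH^{k-2}$, and $u\in CH^k\cap C^1H^{k-1}$.

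Suppose that the data vanish for $|x|>\rho$. Since $\phi(0,0,c)=0$, the map $\Gamma$ preserves the closed condition that $Z(t,r)=0$ for $|r|>\rho+t$. Hence $Z$, $w$ and $u$ vanish in that region.

### Step 2. The bound on $\int_0^\infty\|v\|_\infty^2\,dt$

Fix $T<\infty$ and put
$$
N^2=\int_0^T\|v\|_\infty^2\,dt<\infty,\qquad E=\|z\|_2^2,\qquad a=f'(v).
$$
The function $a$ is even in $r$, and $0\le a\le pM^{p-3}v^2$. Multiplying (5) by $Z$ and integrating gives
$$
\|Z(t)\|_2^2+2\int_0^t\!\!\int_{\mathbb R}aZ_o^2\,dr\,ds=E .
$$
With double integrals taken over $[0,T]\times\mathbb R$, it follows that
$$
\iint aZ_o^2\le E/2,\qquad \iint aZ^2\le pM^{p-3}EN^2 .
$$
Next integrate $(\partial_t-\partial_r)Z^2=-2aZZ_o$ along characteristics. For $t\le T$ this gives $|Z(t,r)|\le G(t+r)$, where
$$
G(\sigma)^2=z(\sigma)^2+2\int_0^T|aZZ_o|(s,\sigma-s)\,ds .
$$
By (8) and the Cauchy–Schwarz inequality,
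$$
N^2\le C\|G\|_2^2\le CE\Big(1+\sqrt{2pM^{p-3}}\;N\Big).
$$
The right side is linear in $N$, so $N\le C$ independently of $T$. Thus
$$
\int_0^\infty\|v\|_\infty^2\,dt\le C. \tag{9}
$$

### Step 3. Terms of (2) with at most one time derivative

Let $Y=(\partial_t+\partial_r)(ru)$ and $F=rf(v)$. Then $Y_t-Y_r=-F$, so
$$
Y(t)=S_tY(0)-\int_0^tS_{t-s}F(s)\,ds. \tag{10}
$$
We have $Y_e=(ru)_r$ and $Y_o=ru_t$. Together with (3), this gives
$$
u=AY,\qquad u_t=AY_r,\qquad \|Du\|_{H^{k-1}}^2=2\pi\|Y\|_{H^{k-1}}^2 .
$$
By (7) and $|v|\le M$, we have $\|F\|_{H^{k-1}}\le C\|v\|_\infty^2\|Y\|_{H^{k-1}}$. Hence (9), (10) and Gronwall's lemma yield
$$
\sup_{t\ge0}\|Y(t)\|_{H^{k-1}}+\int_0^\infty\|F(s)\|_{H^{k-1}}\,ds\le C. \tag{11}
$$
This gives the required $L^2$ bounds.

For the $L^\infty$ bounds we use Archimedes' formula
$$
AW(|x|)=\frac1{4\pi}\int_{S^2}W(x\cdot\omega)\,d\omega .
$$
Differentiating under the integral gives $|\partial_x^\beta(AW)|\le A|\partial_r^{|\beta|}W|$. This holds first for smooth $W$, and then almost everywhere for $W\in H^{|\beta|}$ by density.

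So if $D^\alpha$ contains at most one time derivative and $j=|\alpha|\le k-1$, then $|D^\alpha u|\le A|\partial_r^jY|$. By (10), we have $|\partial_r^jY(t,r)|\le G_j(t+r)$, where
$$
G_j(\sigma)=|\partial_r^jY(0,\sigma)|+\int_0^\infty|\partial_r^jF(s,\sigma-s)|\,ds .
$$
By (11), $\|G_j\|_2\le C$. Now (8) gives $\int_0^\infty\|D^\alpha u\|_\infty^2\,dt\le C$.

### Step 4. More time derivatives

We show that each $D^\alpha u$ with $1\le|\alpha|\le k$ lies in $CL^2$ and obeys its bounds in (2). We use induction on the number of time derivatives. Steps 1 and 3 cover the case of at most one.

Let $D^\alpha=\partial_t^2D^\beta$. By (1),
$$
D^\alpha u=\Delta D^\beta u-D^\beta f(v).
$$
The induction hypothesis applies to $\Delta D^\beta u$, and to $D^\gamma v$ for every $\gamma\le\beta$. If $\gamma\ne\beta$ or $\gamma=0$, then $|\gamma|\le k-3$. In that case it also shows that $D^\gamma v$ is bounded and continuous with values in $H^2\subset L^\infty$.

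By the chain rule, each term of $D^\beta f(v)$ is therefore a single factor $D^\gamma v$, with $\gamma\le\beta$, times a function that is bounded by $C$ and continuous with values in $L^\infty$. (For $\beta=0$, write $f(v)=|v|^{p-1}v$.) Each term inherits the continuity and the bounds of $D^\gamma v$. This completes the induction, so $u\in X^k$ and (2) holds.

Finally, let $p$ be an odd integer and let the data be radial and in $C_c^\infty$. Then $u\in X^k$ for every $k$, so $u$ is smooth. Compact support was proved in Step 1. ∎
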